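\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ln}[1]{\|#1\|_{L^2}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Balanced Optimal Schedules for\\ Total Completion Time Under Scenarios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Balanced optimal schedules under scenarios}
\institute{}
\maketitle

\begin{abstract}
Jobs are assigned to $m$ identical machines before it is known which of $K$ given subsets of them, called scenarios, has to be processed. Bosman et al.\ conjectured that the average total completion time is always minimized by a schedule whose imbalance is bounded by a function of $K$ alone. This was known for equal and for exponentially decreasing processing times. We prove the conjecture for all processing times and show that the best possible bound is $K^{(1+o(1))K}$.

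Consequently, the problem is solvable in polynomial time for every fixed $K$ when $m$ is part of the input. We also show that it is W[1]-hard with parameter $K$, and that minimizing the maximum over three scenarios is strongly NP-hard.
\end{abstract}

\section{Introduction}

Consider $n$ jobs with known processing times, $m$ identical machines, and $K$ subsets of the jobs, called \emph{scenarios}. Each job is assigned to a machine in advance. Then one scenario is realized, and every machine processes those of its jobs that belong to the scenario, shortest first. Bosman, van Ee, Ergen, Imreh, Marchetti-Spaccamela, Skutella, and Stougie~\cite{Bosman} introduced two problems in this model. MinAvgSTC asks to minimize the average over the scenarios of the total completion time, and MinMaxSTC asks to minimize its maximum.

\medskip
\noindent
\textbf{Balance under scenarios.}
For a single scenario, round robin is optimal, and it spreads the $j$ longest jobs evenly over the machines for every $j$. Several scenarios may be in conflict, so that an optimal schedule has to accept some imbalance. Bosman et al.\ conjectured that for MinAvgSTC this imbalance can be bounded in terms of $K$. They showed that such a bound gives a polynomial time algorithm for fixed $K$ and any number of machines. We prove their conjecture and determine how the optimal bound grows.

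\medskip
\noindent
\textbf{Related work.}
Scenarios given by subsets of jobs were studied for the makespan objective by Feuerstein et al.~\cite{Feuerstein}. For total completion time, Bosman et al.~\cite{Bosman} solve both problems in polynomial time for $K=2$, and MinAvgSTC also when $m$ and $K$ are both constant. Using Hilbert bases, they prove their conjecture for unit processing times, with a bound that is doubly exponential in $K$. For general processing times they give a lower bound of $2^{\Omega(K)}$.

Closest to our work is the recent paper of Czerwi\'nski, Dadush, Ergen, Ghosh, Lasota, and Orlikowski~\cite{Greedy}. They prove the conjecture, with the bound $K^{K^2/2+o(K^2)}$, when consecutive processing times differ by a factor of at least $2K$. Optimal schedules are then runs of the greedy vector balancing algorithm. They confine these runs to a convex \emph{absorbing set}, which is built from the subspaces spanned by the input vectors and specializes a notion of B\'ar\'any~\cite{Barany}. Our Lemma~\ref{lem:body} is a version of this idea with a different construction and a smaller radius.

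If cost is ignored, a theorem of B\'ar\'any and Doerr~\cite{BaranyDoerr} gives schedules of imbalance $O(K)$. The difficulty of the conjecture lies in retaining exact optimality. To compare integral and fractional optima we round along circuits, as in the proximity theorems of Cook et al.~\cite{Cook} and of Hochbaum and Shanthikumar~\cite{HS}, and we use systematic sampling~\cite{Madow}. Our lower bound combines the ill-conditioned matrices of Alon and V\~u~\cite{AlonVu} with the classical analysis of the perceptron~\cite{Novikoff}.

\section{Preliminaries}

We write $[\ell]=\{1,\dots,\ell\}$, and $\|\cdot\|$ is the Euclidean norm. The jobs are $1,\dots,n$, the scenarios are $S_1,\dots,S_K\subseteq[n]$, and a \emph{schedule} is a partition $J_1,\dots,J_m$ of $[n]$. As in~\cite{Bosman}, we use the equivalent form of the problem~\cite{Eastman} in which jobs have unit length and the processing times become \emph{weights} $w_1\ge\dots\ge w_n\ge w_{n+1}\coloneqq0$. The order of jobs of equal weight is arbitrary but fixed.

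Let $v_j\in\{0,1\}^K$ indicate the scenarios that contain job $j$. Jobs in no scenario play no role, so we assume $v_j\ne0$. The \emph{load vector} of machine $i$ after $j$ jobs is
\[
x_i(j)\coloneqq\sum_{j'\in J_i,\ j'\le j}v_{j'},
\]
with entries $x_{ik}(j)$. The cost of scenario $k$ is
\begin{equation}\label{eq:cost}
c_k\coloneqq\sum_{i=1}^m\sum_{j\in J_i\cap S_k}w_j\,x_{ik}(j)
=\sum_{j=1}^n(w_j-w_{j+1})\sum_{i=1}^m\binom{x_{ik}(j)+1}{2},
\end{equation}
where the equality is summation by parts. MinMaxSTC minimizes $\max_kc_k$, and MinAvgSTC minimizes $\sum_kc_k$. We record two consequences of~\eqref{eq:cost}.

\begin{observation}\label{obs:pair}
If the jobs of two machines $i,i'$ are redistributed between these machines, then $\sum_kc_k$ equals a constant plus
\[
\frac14\sum_{j=1}^n(w_j-w_{j+1})\,\|x_i(j)-x_{i'}(j)\|^2 .
\]
\end{observation}

This follows from the parallelogram law, since $x_i(j)+x_{i'}(j)$ does not change. Next, if $m$ divides $|S_k|$, we cut $S_k$ into \emph{blocks} of $m$ consecutive jobs.

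\begin{observation}\label{obs:block}
Let the weights be positive and distinct, and let $m$ divide $|S_k|$. A schedule minimizes $c_k$ if and only if each block of $S_k$ occupies all $m$ machines.
\end{observation}

Indeed, the last inner sum in~\eqref{eq:cost} is smallest exactly when the loads $x_{ik}(j)$ differ by at most one. This holds for all $j$ exactly when the block condition holds.

The \emph{full disbalance} of a schedule is $\max_{j,i,i'}\|x_i(j)-x_{i'}(j)\|_\infty$. Let $g^*(K)$ be the supremum, over all instances of MinAvgSTC with $K$ scenarios, of the smallest full disbalance of an optimal schedule.

\begin{conjecture}[Bosman et al.~\cite{Bosman}]\label{conj}
$g^*(K)$ is finite for every $K$.
\end{conjecture}

\section{Our Contribution}

Our main result is that Conjecture~\ref{conj} is true and that
\[
g^*(K)=K^{(1+o(1))K}.
\]
The upper bound is Theorem~\ref{thm:upper} and the lower bound is Theorem~\ref{thm:lower}. As Table~\ref{tab:bounds} shows, the upper bound also improves the bounds in both special cases that were known.

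\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{lccl}
\hline
weights & upper bound & lower bound & source\\ \hline
unit & $2^{O(4^K)}$ & & \cite{Bosman}\\
$w_j\ge2Kw_{j+1}$ & $K^{K^2/2+o(K^2)}$ & & \cite{Greedy}\\
arbitrary & open & $2^{\Omega(K)}$ & \cite{Bosman}\\
arbitrary & $O\bigl(K^4(4K)^K\bigr)$ & $K^{(1-o(1))K}$ & Theorems~\ref{thm:upper} and~\ref{thm:lower}\\ \hline
\end{tabular}
\medskip
\caption{Full disbalance of optimal schedules for MinAvgSTC}\label{tab:bounds}
\end{table}

Table~\ref{tab:complexity} lists our complexity results for the case that $m$ is part of the input. MinAvgSTC is polynomial for every fixed $K$, and it is fixed-parameter tractable in $m+K$. With parameter $K$ alone it is W[1]-hard, which answers a question from~\cite{Bosman}. MinMaxSTC, shown there to be weakly NP-hard for $K=3$, is in fact strongly NP-hard. The same reduction shows that Conjecture~\ref{conj} becomes false if the scenarios may have arbitrary probabilities.

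\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{lcc}
\hline
 & MinMaxSTC & MinAvgSTC\\ \hline
$K=2$ & poly~\cite{Bosman} & poly~\cite{Bosman}\\
$K\ge3$ fixed & strongly NP-hard (Thm.~\ref{thm:minmax}) & poly (Thm.~\ref{thm:dp})\\
$K$ parameter & para-NP-hard~\cite{Bosman} & W[1]-hard (Thm.~\ref{thm:w1})\\ \hline
\end{tabular}
\medskip
\caption{Complexity for arbitrary weights when $m$ is part of the input}\label{tab:complexity}
\end{table}

Section~\ref{sec:minmax} treats MinMaxSTC and Section~\ref{sec:minavg} treats MinAvgSTC. The longer proofs are in the appendix.

\section{The MinMax Version}\label{sec:minmax}

By Observation~\ref{obs:block}, two scenarios can force a long sequence of jobs onto one machine. A third scenario can then measure how these sequences are packed.

\begin{theorem}\label{thm:minmax}
If $m$ is part of the input, then MinMaxSTC is strongly NP-hard for $K=3$.
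\end{theorem}

\begin{proof}
Given items with positive integer sizes of sum $m\beta$, where $m\ge2$, it is strongly NP-hard to decide whether they fit into $m$ bins of capacity $\beta$~\cite{GJ}. For an item of size $a$, create the sequence
\[
z_1,\ Y_1,\ z_2,\ Y_2,\ \dots,\ Y_{a-1},\ z_a,
\]
where each $z_h$ is one job and each $Y_h$ consists of $m-1$ jobs. Scenario $S_1$ contains all these jobs except $z_a$, scenario $S_2$ contains all except $z_1$, and $S_3$ contains $z_1,\dots,z_a$. Concatenate the sequences of all items, number the jobs $1,\dots,n$, and put $w_j=n^3+n-j$.

For $k=1,2$, let $\theta_k$ be the minimum of $c_k$. The blocks of $S_1$ are the sets $\{z_h\}\cup Y_h$, and those of $S_2$ are the sets $Y_h\cup\{z_{h+1}\}$. So $c_1\le\theta_1$ and $c_2\le\theta_2$ hold if and only if, for each item, all $z_h$ share a machine and every $Y_h$ occupies the other machines.

If machine $i$ has $\ell_i$ jobs of $S_3$, then $0\le c_3-n^3\sum_i\binom{\ell_i+1}2<n^3$. With $\theta_3\coloneqq n^3m\binom{\beta+1}2+n^3-1$, we get $c_3\le\theta_3$ if and only if all $\ell_i$ equal $\beta$. Hence a packing exists if and only if some schedule has $c_k\le\theta_k$ for $k=1,2,3$.

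It remains to make the thresholds equal. Let $\theta_k'=\theta_k+\sum_{j\in S_k}w_j$ and $W=1+\max_k\theta_k'$. For each $k$, add $m$ jobs that belong only to scenario $k$: one of weight $2W-\theta_k'$, and $m-1$ of weight $W$. They are heavier than all old jobs. If they occupy all machines, scenario $k$ now costs $(m+1)W+c_k-\theta_k$. Otherwise it costs at least $(m+2)W-\theta_k'>(m+1)W$. So the new optimum is at most $(m+1)W$ if and only if a packing exists. All numbers are polynomial in $m\beta$.\qed
\end{proof}

\begin{remark}
Omit the last step, and give the scenarios probabilities proportional to $(\theta_3+1,\theta_3+1,1)$. The expected cost is at most the expectation of $\theta_k$ if and only if $c_k\le\theta_k$ for all $k$. So minimizing the expected cost is strongly NP-hard for $K=3$. For $m=2$ and two items of size $\beta$, every optimal schedule has full disbalance at least $\beta$. Thus Conjecture~\ref{conj} does not extend to arbitrary probabilities.
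\end{remark}

\section{The MinAvg Version}\label{sec:minavg}

\subsection{The disbalance of optimal schedules}

\begin{theorem}\label{thm:upper}
Every instance of MinAvgSTC has an optimal schedule of full disbalance $O\bigl(K^4(4K)^K\bigr)$, where the implied constant is absolute. If the weights are positive and distinct, then every optimal schedule satisfies this bound.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. It views the difference of the load vectors of two machines as a closed walk in $\Z^K$, with the weights serving as times. We fix a time at which the walk is farthest from the origin. We then reoptimize the walk fractionally, in windows of doubling length around that time. Once the window contains the whole walk, a convex geometric argument bounds the fractional optimum at the fixed time. Each doubling changes the position at that time by a bounded amount. The number of doublings is unbounded, but the changes decay geometrically away from at most $2^{K+1}$ critical window lengths, so their sum is bounded too.

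For the lower bound, let $\chi(d)$ be the largest absolute value of an entry of the inverse of an invertible $d\times d$ matrix with entries in $\{0,1\}$. Alon and V\~u~\cite{AlonVu} proved that $\chi(d)=d^{(1/2+o(1))d}$.

\begin{theorem}\label{thm:lower}
For every $K\ge3$ there is an instance of MinAvgSTC on two machines, with positive distinct weights, in which every optimal schedule has full disbalance at least
\[
\frac{\chi(K-2)^2}{2K^2}=K^{(1-o(1))K}.
\]
\end{theorem}

The construction, given in Appendix~\ref{app:lower}, uses one ill-conditioned matrix twice. The heavy jobs force the two machines apart. The light jobs then have only one way to restore the balance, and this way requires a long detour.

\subsection{Any number of machines}

Theorem~\ref{thm:upper} supplies the hypothesis of the dynamic program of Bosman et al.~\cite{Bosman}. We recall their argument in order to state the running time.

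\begin{theorem}\label{thm:dp}
For $m,K\ge2$, MinAvgSTC can be solved, after sorting the jobs, with
\[
n\cdot\min\Bigl\{m^{2^{O(K^2\log K)}},\ 2^{O(mK^2\log K)}\Bigr\}
\]
arithmetic operations.
\end{theorem}

\begin{proof}
Let the integer $g$ be the bound of Theorem~\ref{thm:upper}. In a schedule of full disbalance at most $g$, every $x_i(j)$ is within $\ell_\infty$-distance $g$ of $\frac1m\sum_{j'\le j}v_{j'}$. For each $j$, at most $C=(2g+1)^K=2^{O(K^2\log K)}$ integer vectors have this property. A state after $j$ jobs is a multiset of $m$ such vectors, so there are at most $\min\{(m+1)^C,C^m\}$ states. Assigning job $j$ to a machine with load vector $x$ replaces one copy of $x$ by $x+v_j$, at cost $w_j\ip{v_j}{x+v_j}$. Each state thus has at most $C$ successors. A shortest path through the $n$ layers of states gives an optimal schedule.\qed
\end{proof}

Under standard assumptions, the degree of the polynomial has to depend on $K$, and it has to do so exponentially.

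\begin{theorem}\label{thm:w1}
MinAvgSTC is W[1]-hard with parameter $K$, even for the weights $w_j=n+1-j$. Unless the Exponential Time Hypothesis fails, it cannot be solved in time $f(K)\cdot(n+m)^{2^{o(K)}}$ for any computable function $f$.
\end{theorem}

The proof, in Appendix~\ref{app:w1}, encodes bin packing with $2^\ell$ bins by $O(\ell)$ scenarios.

\section{Conclusion and Open Problems}

Optimal schedules for MinAvgSTC need full disbalance $K^{(1+o(1))K}$ in the worst case, and never more. Our bounds do not determine the lower order term in the exponent. For the running time, the best degree of the polynomial lies between $2^{\Omega(K)}$, in the conditional sense of Theorem~\ref{thm:w1}, and $2^{O(K^2\log K)}$. Is degree $2^{O(K)}$ possible? Finally, Theorem~\ref{thm:minmax} rules out an FPTAS for MinMaxSTC with three scenarios and arbitrarily many machines, unless P${}={}$NP. It does not rule out a PTAS for fixed $K$.

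\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Let $T\coloneqq\{\pm v: v\in\{0,1\}^K,\ v\neq0\}$. Vectors in $T$ have norm at most $\sqrt K$. We use the constants
\[
N\coloneqq2^{K+1}>|T|,\quad R\coloneqq(K+1)^{K/2},\quad \Gamma\coloneqq2\sqrt K R,\quad B\coloneqq\lceil N(K+1)R\rceil .
\]
A \emph{step function} is a right-continuous, piecewise constant map $\R\to\R^K$ with bounded support and finitely many jumps. For step functions we write $(E,F)=\int\ip{E(t)}{F(t)}\,dt$ and $\Ln{E}^2=(E,E)$.

A \emph{closed walk} consists of times $t_1<\dots<t_n$ and steps $u_1,\dots,u_n\in T$ with $\sum_ju_j=0$. Its position is the step function $D(t)=\sum_{t_j\le t}u_j$. The walk is \emph{minimal} if no closed walk obtained by negating some of its steps has a smaller value of $\Ln D$.

\begin{proposition}\label{prop:walk}
Every minimal closed walk has $\max_t\|D(t)\|=O\bigl(K^4(4K)^K\bigr)$.
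\end{proposition}

\begin{proof}[of Theorem~\ref{thm:upper}, given Proposition~\ref{prop:walk}]
First let the weights be positive and distinct. Take an optimal schedule and two machines $i,i'$. For signs $\sigma_j\in\{\pm1\}$, $j\in J_i\cup J_{i'}$, and $\tau\ge0$, put
\[
D_\sigma(\tau)\coloneqq\sum_{j\in J_i\cup J_{i'},\ w_j>\tau}\sigma_jv_j .
\]
Let $\sigma$ be $+1$ on $J_i$ and $-1$ on $J_{i'}$. Then $D_\sigma$ equals $x_i(j)-x_{i'}(j)$ on the nonempty interval $(w_{j+1},w_j)$. By Observation~\ref{obs:pair}, $\sigma$ minimizes $\int_0^\infty\|D_\sigma\|^2$ among all choices of signs.

Form the closed walk that takes the step $\sigma_jv_j$ at time $-w_j$ and the step $-\sigma_jv_j$ at time $w_j$. Away from these times, its position is $D_\sigma(|t|)$. Any closed walk obtained from it by negating steps has position $D_{\sigma'}(-t)$ for $t<0$ and $D_{\sigma''}(t)$ for $t>0$, for some signs $\sigma'$ and $\sigma''$. So the walk is minimal, and Proposition~\ref{prop:walk} bounds $\|x_i(j)-x_{i'}(j)\|$ for all $j$.

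For general weights, consider the weights $w_j+\varepsilon(n+1-j)$ with $\varepsilon>0$. There are finitely many schedules, so one of them is optimal for arbitrarily small $\varepsilon$. It satisfies the bound, and by continuity it is optimal for $\varepsilon=0$.\qed
\end{proof}

\subsubsection{A convex body.}
We begin with two geometric lemmas.

\begin{lemma}\label{lem:body}
There is a compact convex set $P=-P\subseteq\R^K$, contained in the ball of radius $R$ about $0$ and containing $0$ in its interior, with the following property. If $x\in P$, $u\in T$, and $\ip xu<1$, then $x+\varepsilon u\in P$ for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the finite family of subspaces spanned by subsets of $T$. For $V\in\mathcal V$, let $\det V$ be the determinant of the lattice $V\cap\Z^K$, with $\det\{0\}=1$. Put
\[
r(V)\coloneqq\frac{(K+1)^{(\dim V)/2}}{\det V},
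\]
so that $r(\{0\})=1$ and $r(\R^K)=R$. Let $u\in T\setminus V$, $V'=V+\R u$, and $d=\dist(u,V)\le\sqrt K$. The sublattice $(V\cap\Z^K)+\Z u$ of $V'\cap\Z^K$ has determinant $d\det V$. Hence $\det V'\le d\det V$, that is,
\begin{equation}\label{eq:radii}
d^2\,r(V')^2\ge(K+1)\,r(V)^2 .
\end{equation}
In particular $r(V')>r(V)$, and so $r(V)<R$ whenever $V\ne\R^K$. Define
\[
P\coloneqq\bigl\{x\in\R^K:\ \dist(x,V)^2+r(V)^2\le R^2\text{ for all }V\in\mathcal V\bigr\}.
\]
This set is closed, convex, and symmetric. The constraint of $\{0\}$ places it in the ball of radius $R$. The constraint of $\R^K$ always holds and the others are strict at $0$, so $0$ is an interior point.

Now let $x\in P$, $u\in T$, and $\ip xu<1$. A small move in direction $u$ can only violate a constraint that is tight at $x$ and has $u\notin V$. For such a $V$, write $x=x'+x''$ and $u=u'+u''$ with $x',u'\in V$ and $x'',u''\in V^\perp$. Let $V'$ and $d=\|u''\|$ be as above. Since $R^2=\|x''\|^2+r(V)^2$, the constraints of $\{0\}$ and of $V'$ read
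\[
1+\|x'\|^2\le r(V)^2\qquad\text{and}\qquad r(V')^2-r(V)^2\le\ip{x''}{u''}^2/d^2 .
\]
Together with~\eqref{eq:radii} and $\|u'\|^2+d^2\le K$, they give
\[
\ip{x''}{u''}^2\ge(K+1-d^2)\,r(V)^2\ge(1+\|u'\|^2)(1+\|x'\|^2)\ge\bigl(1+|\ip{x'}{u'}|\bigr)^2 .
\]
If $\ip{x''}{u''}$ were nonnegative, this would imply $\ip xu\ge1$. So it is negative, and a small move in direction $u$ decreases the distance to $V$.\qed
\end{proof}

Let $E$ be a step function and $G$ a primitive of $E$. A jump $E(t)-E(t^-)$ is \emph{regular} with respect to $G$ if it equals $cu$ for some $c>0$ and $u\in T$ with $\ip u{G(t)}\ge0$.

\begin{lemma}\label{lem:stable}
Let $a<b$ be points of continuity of $E$, and let $X$ be the sum of the norms of the jumps in $(a,b)$ that are not regular with respect to $G$. Then
\[
\|E(t)\|\le\Gamma\bigl(\|E(a)\|+\|E(b)\|+X\bigr)\qquad\text{for all }t\in[a,b].
\]
\end{lemma}

\begin{proof}
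Put $\varphi(t)\coloneqq\max_{x\in P}\ip x{G(t)}$. This function is convex on every interval on which $E$ is constant, and its one-sided derivatives satisfy $|\varphi'(t^\pm)|\le R\|E(t^\pm)\|$.

Consider a jump $e$ of $E$ at time $t$, and let $x\in P$ maximize $\ip x{G(t)}$. We have $\varphi(s)\ge\ip x{G(s)}$ for all $s$, with equality at $s=t$. Therefore
\[
\varphi'(t^+)-\varphi'(t^-)\ge\ip xe\ge-R\|e\| .
\]
If $e=cu$ is regular, choose among the maximizers one with the largest $\ip xu$. Then $\ip xu\ge1$. Otherwise, Lemma~\ref{lem:body} and $\ip u{G(t)}\ge0$ would make $x+\varepsilon u$ a maximizer with a larger inner product. So at a regular jump, $\varphi'$ increases by at least $c\ge\|e\|/\sqrt K$.

Let $S$ be the sum of the norms of the regular jumps in $(a,b)$. Adding up the changes of $\varphi'$ from $a$ to $b$ gives $S/\sqrt K-RX\le R(\|E(a)\|+\|E(b)\|)$. The lemma follows from $\|E(t)\|\le\|E(a)\|+S+X$ and $1+\sqrt KR\le\Gamma$.\qed
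\end{proof}

\subsubsection{A penalized relaxation.}
Fix a minimal closed walk with at least one step, and let $M\coloneqq\max_t\|D(t)\|\ge1$. After a shift of time, $\|D(0)\|=M$ and no $t_j$ is zero. We call $u_j$ the \emph{type} of the index $j$.

Let $\phi_j\coloneqq\mathbf 1_{[t_j,0)}$ if $t_j<0$, and $\phi_j\coloneqq-\mathbf 1_{[0,t_j)}$ if $t_j>0$. For $\lambda\in[0,1]^n$, define the step functions
\[
y_\lambda\coloneqq\sum_j\lambda_j\phi_ju_j\qquad\text{and}\qquad E_\lambda\coloneqq D-2y_\lambda .
\]
The function $y_\lambda$ jumps by $\lambda_ju_j$ at $t_j$ and by $-\sum_j\lambda_ju_j$ at $0$. We call $\lambda$ \emph{closed} if $\sum_j\lambda_ju_j=0$. For a closed $\lambda\in\{0,1\}^n$, the function $E_\lambda$ is the position of the closed walk in which the steps with $\lambda_j=1$ are negated. Minimality gives $\Ln{E_\lambda}\ge\Ln D$, that is,
\begin{equation}\label{eq:minimal}
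\Ln{y_\lambda}^2-(y_\lambda,D)\ge0\qquad\text{for all closed }\lambda\in\{0,1\}^n .
\end{equation}
We add a linear penalty and consider the convex quadratic function
\[
Q(\lambda)\coloneqq\Ln{y_\lambda}^2+\ell(\lambda),\qquad\text{where}\quad\ell(\lambda)\coloneqq-(y_\lambda,D)+K\sum_j|t_j|\lambda_j .
\]
The penalty pays for rounding. The \emph{type totals} of $\lambda$ are the numbers $\Lambda_u\coloneqq\sum_{j:u_j=u}\lambda_j$ for $u\in T$.

\begin{lemma}\label{lem:round}
If $\lambda\in[0,1]^n$ is closed and has integral type totals, then $Q(\lambda)\ge0$.
\end{lemma}

\begin{proof}
We round the types independently. List the indices of type $u$ as $j_1<j_2<\cdots$, put $s_h=\lambda_{j_1}+\dots+\lambda_{j_h}$, and draw $\theta$ uniformly from $[0,1)$. Set $Z_{j_h}\coloneqq\lfloor s_h+\theta\rfloor-\lfloor s_{h-1}+\theta\rfloor$. The resulting vector $Z\in\{0,1\}^n$ has expectation $\lambda$. It has the same type totals as $\lambda$, so it is closed.

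Fix a time $t$. Then $y_Z(t)=\pm\sum_uC_uu$, where $C_u$ is the sum of $Z$ over a prefix of the list of type $u$ if $t<0$, and over a suffix if $t\ge0$. The variables $C_u$ are independent. Each takes at most two values, which are consecutive nonnegative integers, so its variance is at most its mean. Hence
\[
\mathbb E\,\|y_Z(t)\|^2\le\|y_\lambda(t)\|^2+K\sum_j\lambda_j|\phi_j(t)| .
\]
Integrating over $t$ gives $Q(\lambda)\ge\mathbb E\bigl[\Ln{y_Z}^2-(y_Z,D)\bigr]$, which is nonnegative by~\eqref{eq:minimal}.\qed
\end{proof}

We will minimize $Q$ over several polytopes. Its partial derivatives are
\[
\partial_jQ(\lambda)=-(\phi_ju_j,E_\lambda)+K|t_j|=\Bigl\langle u_j,\int_0^{t_j}E_\lambda\Bigr\rangle+K|t_j| .
\]
Let $F\subseteq[n]$, and let $\lambda$ minimize $Q$ over the closed vectors in $[0,1]^n$ that vanish outside $F$. All constraints are linear, so there is a Lagrange multiplier $\xi\in\R^K$ for the equation $\sum_j\lambda_ju_j=0$. The primitive $G(t)=\xi+\int_0^tE_\lambda$ of $E_\lambda$ then satisfies
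\begin{equation}\label{eq:kkt}
\bigl(\ip{u_j}{G(t_j)}+K|t_j|\bigr)(\alpha-\lambda_j)\ge0\qquad\text{for all }\alpha\in[0,1]
\end{equation}
at every index $j\in F$. Further, let $\lambda^\circ$ minimize $Q$ over the whole cube $[0,1]^n$, and put $E^\circ\coloneqq E_{\lambda^\circ}$. Then $\lambda^\circ$ satisfies~\eqref{eq:kkt} at every index, with $\xi=0$.

\begin{observation}\label{obs:monotone}
If $(\lambda,G)$ and $(\tilde\lambda,\tilde G)$ both satisfy~\eqref{eq:kkt} at the index $j$, then the jump of $E_\lambda-E_{\tilde\lambda}$ at $t_j$ is zero or regular with respect to $G-\tilde G$.
\end{observation}

Indeed, this jump is $2(\tilde\lambda_j-\lambda_j)u_j$. Adding the two inequalities, with $\alpha=\tilde\lambda_j$ and $\alpha=\lambda_j$ respectively, gives $(\tilde\lambda_j-\lambda_j)\ip{u_j}{G(t_j)-\tilde G(t_j)}\ge0$.

\begin{lemma}\label{lem:free}
We have $\|E^\circ(0)\|\le KR$ and $\|E^\circ(0^-)\|\le KR$.
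\end{lemma}

\begin{proof}
Let $G(t)=\int_0^tE^\circ$. At $t_j$, the slope of $G$ changes by $(1-2\lambda^\circ_j)u_j$. If $\lambda_j^\circ<\frac12$, then~\eqref{eq:kkt} gives $\ip{u_j}{G(t_j)}\ge-K|t_j|$. If $\lambda_j^\circ>\frac12$, it gives $\ip{-u_j}{G(t_j)}\ge K|t_j|$. So every change of slope at a time $t\ne0$ has the form $cu$ with
\begin{equation}\label{eq:margin}
c>0,\qquad u\in T,\qquad\ip u{G(t)}\ge-K|t| .
\end{equation}
The function $t\mapsto G(-t)$ has the same property, so it suffices to bound $E^\circ(0)$.

Let $\|\cdot\|_P$ be the norm with unit ball $P$. On $(0,\infty)$, the function $G(t)/t$ is continuous, equals $E^\circ(0)$ near $0$, and tends to zero as $t\to\infty$. So $\rho\coloneqq\max_{t>0}\|G(t)/t\|_P$ exists, and it suffices to show $\rho\le K$.

Suppose that $\rho>K$, and let $t$ be the last time at which the maximum is attained. The point $x\coloneqq G(t)/(\rho t)$ lies on the boundary of $P$. Choose a vector $\eta$ with $\ip\eta x=\max_{x'\in P}\ip\eta{x'}=1$. The piecewise linear function $s\mapsto\ip\eta{G(s)}-\rho s$ is nonpositive for $s>0$, zero at $s=t$, and negative for $s>t$. Hence its slope strictly decreases at $t$. The slope of $G$ therefore changes at $t$ by some $cu$ as in~\eqref{eq:margin}, with $\ip\eta u<0$. Then $x-\varepsilon u\notin P$ for all $\varepsilon>0$, and Lemma~\ref{lem:body} gives $\ip x{-u}\ge1$. Thus $\ip u{G(t)}\le-\rho t<-Kt$, contradicting~\eqref{eq:margin}.\qed
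\end{proof}

\subsubsection{Growing windows.}
For each type $u$ that occurs, we \emph{reserve} $B$ indices of type $u$ with the smallest values of $|t_j|$, or all indices of type $u$ if there are fewer than $B$. Let $\kappa_u>0$ be the largest $|t_j|$ among them. For $s>0$, let $\kappa(s)$ be the largest $\kappa_u$ that is at most $s$, and put $\kappa(s)=0$ if there is none.

Let $F_s$ be the set of unreserved indices with $|t_j|\le s$. Let $\lambda^s$ minimize $Q$ over the closed vectors in $[0,1]^n$ that vanish outside $F_s$. We write $y^s$ and $E^s$ for $y_{\lambda^s}$ and $E_{\lambda^s}$. If $\kappa(s)=0$, then $F_s$ is empty and $y^s=0$.

\begin{lemma}\label{lem:prox}
For every $s>0$, we have $\Ln{y^s}^2\le2KB^2\min\{s,\ 9M\kappa(s)\}$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda^s$ and $y=y^s$. The vector $\Lambda$ of type totals of $\lambda$ lies in the pointed cone $\{z\in\R^T_{\ge0}:\sum_uz_uu=0\}$. An extreme ray of this cone is supported on a minimal linearly dependent subset of $T$. By Cramer's rule and Hadamard's inequality, it has an integral generator with at most $K+1$ nonzero entries, each at most $K^{K/2}\le R$. By Carath\'eodory's theorem, $\Lambda=\sum_h\alpha_hz^h$ with at most $N$ such generators $z^h$ and with $\alpha_h>0$. Put
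\[
\Lambda^-\coloneqq\sum_h\lfloor\alpha_h\rfloor z^h\qquad\text{and}\qquad\Lambda^+\coloneqq\sum_h\lceil\alpha_h\rceil z^h .
\]
These are integral points of the cone with $\Lambda^-\le\Lambda\le\Lambda^+$ and $\|\Lambda^+-\Lambda^-\|_1\le B$. Moreover, $\Lambda^+$ has the same support as $\Lambda$.

We use the following estimate twice. Suppose that $\mu\in[0,1]^n$ has $\sum_j\mu_j\le B$ and is supported on indices with $|t_j|\le r$. Then $y_\mu$ vanishes outside $[-r,r]$ and has norm at most $\sqrt KB$ everywhere. Consequently,
\begin{equation}\label{eq:small}
\Ln{y_\mu}^2\le2KB^2r\quad\text{and}\quad\ell(\mu)\le2\sqrt KBMr+KBr\le3KB^2Mr .
\end{equation}

\emph{Rounding down.}
Scale $\lambda$ within each type to obtain a vector $\lambda^-$ with $0\le\lambda^-\le\lambda$ and type totals $\Lambda^-$. The vector $\mu=\lambda-\lambda^-$ is feasible for the problem that defines $\lambda$. So the derivative of $Q$ at $\lambda$ in the direction $-\lambda^-$ is nonnegative, which means $\ell(\lambda^-)\le-2(y,y_{\lambda^-})$. Lemma~\ref{lem:round} now gives
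\[
0\le Q(\lambda^-)\le\Ln{y_{\lambda^-}}^2-2(y,y_{\lambda^-})=\Ln{y_\mu}^2-\Ln y^2 .
\]
By~\eqref{eq:small} with $r=s$, we get $\Ln y^2\le2KB^2s$.

\emph{Rounding up.}
Every type $u$ in the support of $\Lambda^+$ has an index in $F_s$. It therefore has exactly $B$ reserved indices, and $\kappa_u\le s$, so that $\kappa_u\le\kappa(s)$. Now define $\mu$ by spreading $\Lambda_u^+-\Lambda_u$ evenly over the reserved indices of each such type. Then $\lambda+\mu$ lies in $[0,1]^n$ and has type totals $\Lambda^+$, and~\eqref{eq:small} applies with $r=\kappa(s)$. Since the zero vector is feasible, the optimality of $\lambda$ gives $\ell(\lambda)\le-2\Ln y^2$. By Lemma~\ref{lem:round} and the inequality $2(y,y_\mu)\le\frac12\Ln y^2+2\Ln{y_\mu}^2$,
\begin{align*}
0\le Q(\lambda+\mu)&\le-\Ln y^2+2(y,y_\mu)+\Ln{y_\mu}^2+\ell(\mu)\\
&\le-\tfrac12\Ln y^2+3\Ln{y_\mu}^2+\ell(\mu)\ \le\ -\tfrac12\Ln y^2+9KB^2M\kappa(s).
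\end{align*}
This is the second bound.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:walk}]
We first bound the effect of one doubling. For $s>0$, let $z\coloneqq y^s-y^{s/2}$. Since $\kappa$ is nondecreasing, Lemma~\ref{lem:prox} gives
\[
\Ln z\le2\sqrt{2K}\,B\sqrt{\min\{s,9M\kappa(s)\}} .
\]
By averaging, $z$ has points of continuity $a\in(-s/2,0)$ and $b\in(0,s/2)$ at which its norm is at most $\sqrt{2/s}\,\Ln z$. The function $2z=E^{s/2}-E^s$ has no jump at $0$, because $\lambda^s$ and $\lambda^{s/2}$ are closed. It has no jump at the time of a reserved index either. All other indices with $t_j\in(a,b)$ lie in $F_{s/2}\subseteq F_s$, so their jumps are zero or regular by Observation~\ref{obs:monotone}. Lemma~\ref{lem:stable} with $X=0$ yields
\begin{equation}\label{eq:doubling}
\|y^s(0)-y^{s/2}(0)\|\le8\sqrt K\,\Gamma B\,\min\Bigl\{1,\sqrt{9M\kappa(s)/s}\Bigr\}.
\end{equation}

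Next we sum~\eqref{eq:doubling} over $s=2^i$, $i\in\Z$. Terms with $\kappa(s)=0$ vanish. Fix a type $u$ and consider the terms with $\kappa(s)=\kappa_u$, all of which have $s\ge\kappa_u$. At most $\log_2(9M)+1$ of them have $s<9M\kappa_u$. For the others, the minima are dominated by a geometric series of sum $1/(1-2^{-1/2})$. So the minima that belong to $u$ sum to at most $\log_2M+8$.

Fix a power of two $s\ge\max_j|t_j|$, and put $A\coloneqq\sqrt K\,\Gamma BN$. There are fewer than $N$ types, and $y^{s'}=0$ for small $s'$. Hence
\begin{equation}\label{eq:sum}
\|y^s(0)\|\le8A(\log_2M+8).
\end{equation}

Now we compare $E^s$ with $E^\circ$. The set $F_s$ contains all unreserved indices. By Observation~\ref{obs:monotone}, a jump of $E^s-E^\circ$ can fail to be regular only at $0$ or at the time of a reserved index. The jump at $0$ has norm at most $2KR$ by Lemma~\ref{lem:free}. There are at most $NB$ reserved indices, each with a jump of norm at most $2\sqrt K$. We apply Lemma~\ref{lem:stable} on an interval that contains $0$ and all $t_j$ in its interior, so that both functions vanish at its ends. With Lemma~\ref{lem:free}, this gives
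\[
\|E^s(0)\|\le KR+\Gamma\bigl(2KR+2\sqrt KNB\bigr)\le3A,
\]
where the last step uses $KR\le B$ and $N\ge4$.

Finally, $D=E^s+2y^s$, so~\eqref{eq:sum} implies
\[
M=\|D(0)\|\le A\,(131+16\log_2M).
\]
Therefore $M=O(A\log A)$. Since $R^2\le eK^K$, we have $A=O\bigl(K^2(4K)^K\bigr)$ and $\log A=O(K^2)$. Thus $M=O\bigl(K^4(4K)^K\bigr)$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
Let $d=K-2$ and $\chi=\chi(d)$. By the definition of $\chi$, there are linearly independent $a_1,\dots,a_d\in\{0,1\}^d$ and a standard unit vector $e=\sum_i\alpha_ia_i$ with $\max_i|\alpha_i|=\chi$. Choose $\sigma_i\in\{\pm1\}$ with $\sigma_i\alpha_i\ge0$, and put $b_i=\sigma_ia_i$.

Run the perceptron algorithm: start with $x=0$, and while some $i$ has $\ip x{b_i}\le0$, replace $x$ by $x+b_i$. After $q$ iterations, $\|x\|^2\le dq$. If $z$ is the vector with $\ip z{b_i}=1$ for all $i$, then $q=\ip zx\le\|z\|\sqrt{dq}$, so the algorithm stops. Let $q_i$ be the number of iterations that use $b_i$, and let $p=\sum_iq_ib_i$ be the final point. By integrality, $\ip p{b_i}\ge1$ for all $i$. Hence
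\[
\|p\|\ge\ip pe=\sum_i|\alpha_i|\ip p{b_i}\ge\chi .
\]
It follows that $\sum_iq_i\ge\chi^2/d$. After renumbering, $q_1\ge\chi^2/d^2$.

We describe the jobs by their vectors in $\{0,1\}^d\times\{0,1\}^2$. A schedule on two machines is a choice of signs, and $D_j\coloneqq x_1(j)-x_2(j)$ is the signed sum of the first $j$ vectors.

The \emph{first phase} simulates the perceptron, and each of its jobs has an intended sign. Job $1$ is $(\mathbf0,1,0)$, with intended sign $+1$. From then on, the intended sum is always $(x,\theta)$, where $x$ is the current point of the algorithm and $\theta\in\{(1,0),(0,-1)\}$. An iteration that adds $b_i$ is simulated as follows.
\begin{enumerate}
\item If $\theta_1+\theta_2=\sigma_i$, append the job $(\mathbf0,1,1)$ with intended sign $-\sigma_i$. This switches $\theta$ to its other value. In either case we now have $\theta_1+\theta_2=-\sigma_i$.
\item Append the job $(a_i,1,1)$ with intended sign $\sigma_i$. This adds $b_i$ to $x$ and switches $\theta$.
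\end{enumerate}
The inner product of the signed job with the current sum is $-1$ in the first step and $\ip x{b_i}-1<0$ in the second. So in both steps, the intended sign gives a strictly smaller norm than the opposite sign. Let $n'$ be the number of jobs in this phase.

The \emph{second phase} consists of $q_1$ jobs $(a_1,0,0)$, then $q_2$ jobs $(a_2,0,0)$, and so on. Let $n$ be the total number of jobs and $H=Kn^3+1$. Define the weights by
\[
w_j-w_{j+1}=
\begin{cases}
H^{n'+2-j}&\text{if }j\le n',\\
1&\text{if }n'<j<n,\\
H&\text{if }j=n.
\end{cases}
\]
Each $\|D_j\|^2$ is an integer between $0$ and $Kn^2$. By Observation~\ref{obs:pair}, an optimal schedule therefore minimizes $(\|D_1\|^2,\dots,\|D_{n'}\|^2,\|D_n\|^2)$ lexicographically. Up to exchanging the machines, it uses the intended signs in the first phase, so $D_{n'}=(p,\theta)$. Then $\|D_n\|$ is smallest exactly when the second phase cancels $p$. By linear independence, this happens exactly when every job $(a_i,0,0)$ has sign $-\sigma_i$.

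In particular, some coordinate of $D_j$ changes by $q_1$ during the first $q_1$ jobs of the second phase. Before or after these jobs, its absolute value is at least $q_1/2\ge\chi^2/(2K^2)$.\qed
\end{proof}

\begin{remark}
These arguments also determine the worst case of greedy vector balancing on $\{0,1\}^K$, where each vector is signed to have nonpositive inner product with the current sum. Let $x\in P$ and $u\in T$ with $\ip xu\le0$, and let $s$ be maximal with $x+su\in P$. Lemma~\ref{lem:body} gives $\ip{x+su}u\ge1$, so $s\ge1/K$. Thus the dilate $K\cdot P$ is absorbing in the sense of~\cite{Greedy}, and all greedy sums have norm at most $K(K+1)^{K/2}$. The perceptron run above, taken with $d=K$, is a greedy run that reaches norm at least $\chi(K)$. So the worst case is $K^{(1/2+o(1))K}$, which improves the upper bound $K^{K^2/2+o(K^2)}$ of~\cite{Greedy}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:w1}}\label{app:w1}

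Unary Bin Packing asks whether items of positive integer sizes fit into $k$ bins of capacity $\beta$, where all numbers are given in unary. Jansen, Kratsch, Marx, and Schlotter~\cite{JKMS} proved that it is W[1]-hard with parameter $k$. They also proved that, unless the Exponential Time Hypothesis fails, no algorithm solves its instances $I$ in time $f(k)|I|^{o(k/\log k)}$. So it suffices to give a polynomial reduction to MinAvgSTC with $K=O(\log k)$.

We use an intermediate problem. A \emph{partition system} has variables that stand for subsets of $[m]$, each of a prescribed size. A constraint is a set of variables whose sizes sum to $m$, and it demands that they partition $[m]$. Every variable occurs in some constraint. Variables and constraints are arranged in layers $0,1,2,\dots$, and a constraint of layer $t$ involves only variables of layers $t-1$ and $t$.

\begin{lemma}\label{lem:system}
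The solvability of a partition system with at most $c$ constraints per layer reduces to MinAvgSTC with $m$ machines, at most $2c$ scenarios, and weights $w_j=n+1-j$. The reduction takes time polynomial in $m$ and the size of the system.
\end{lemma}

\begin{proof}
Replace each variable of size $a$ by $a$ jobs, and order the jobs by layer. For each $h\in[c]$, create two scenarios. One contains the jobs of the $h$-th constraint of every even layer that has such a constraint. The other does the same for the odd layers. Different constraints of a scenario involve disjoint ranges of layers, so the blocks of the scenario are exactly its constraints.

Interpret a variable as the set of machines that receive its jobs. The system is solvable if and only if some schedule spreads every block over all machines. By Observation~\ref{obs:block}, this holds if and only if the minimum of $\sum_kc_k$ equals the sum of the individual minima of the $c_k$. These are computed by round robin.\qed
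\end{proof}

An equation $X_1\sqcup\dots\sqcup X_a=Y_1\sqcup\dots\sqcup Y_b$ between disjoint unions can be expressed by two constraints, using a new variable for the common complement. An inclusion $X\subseteq Y$ is the equation $X\sqcup X'=Y$ with a new variable $X'$. New variables are placed in the layer of the constraints that use them.

\begin{proof}[of Theorem~\ref{thm:w1}]
Take an instance of Unary Bin Packing whose total size is at most $k\beta$. By adding bins, each with an item of size $\beta$, we may assume $k=2^\ell$ with $\ell\ge1$. By adding items of size one, we may assume that the total size is exactly $m\coloneqq k\beta$. Cut the items into \emph{units} $1,\dots,m$, so that the units of each item are consecutive.

Layer $0$ has a variable $P_b$ of size $\beta$ for each $b\in\{0,1\}^\ell$, and the constraint that these variables partition $[m]$. They represent the bins. For $r\in[\ell]$ and $e\in\{0,1\}$, the layer has a variable $H^0_{r,e}$ of size $m/2$, with the equation $H^0_{r,e}=\bigsqcup_{b:\,b_r=e}P_b$. It also has a variable $U^0$ of size $0$.

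Layer $t\in[m]$ has variables $H^t_{r,e}$, $X^t$, and $U^t$, of sizes $m/2$, $1$, and $t$, with the equations
\[
H^t_{r,e}=H^{t-1}_{r,e}\qquad\text{and}\qquad U^t=U^{t-1}\sqcup X^t .
\]
The equations for $U^t$ say that $X^1,\dots,X^m$ are distinct singletons. If the units $t-1$ and $t$ belong to the same item, then for each $r\in[\ell]$ we add five new variables $Z,Y_0,Y_1,Y_0',Y_1'$ of size one to layer $t$. We require
\[
Y_e,\,Y_e'\subseteq H^t_{r,e}\ \ (e=0,1),\qquad X^{t-1}\sqcup Z=Y_0\sqcup Y_1,\qquad X^t\sqcup Z=Y_0'\sqcup Y_1' .
\]
The sets $H^t_{r,0}$ and $H^t_{r,1}$ split $[m]$ into two halves. The requirements force both $X^{t-1}$ and $X^t$ into the half that does not contain $Z$. Conversely, if $X^{t-1}$ and $X^t$ lie in the same half, then the requirements can be met with any singleton $Z$ in the other half. So they can be met for all $r$ if and only if $X^{t-1}$ and $X^t$ lie in the same set $P_b$.

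The system is therefore solvable if and only if the units can be mapped bijectively to $[m]$ so that each item lands in a single $P_b$. This is the case if and only if a packing exists. There are $m+1$ layers with $O(\ell)$ constraints each. Lemma~\ref{lem:system} thus gives an instance of polynomial size with $K=O(\log k)$.\qed
\end{proof}

\end{document}
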